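\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cx}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Eb}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Pc}{\mathcal P}
\newcommand{\As}{\mathsf A}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Dcoh}{D^b_{\mathrm{coh}}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Cohesive modules and coherent sheaves]{Cohesive modules and coherent sheaves: a short proof of Block's theorem}
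\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Block's theorem that cohesive modules over the Dolbeault algebra of a compact complex manifold model its bounded coherent derived category. The cohesive module representing a complex of sheaves is cut out of the Dolbeault complex of a flat resolution by one idempotent, given by an explicit polynomial. This replaces the inductive construction of a $\Zb$-connection. The flatness of smooth functions over holomorphic functions is not used.
\end{abstract}
\maketitle

\section*{Introduction}

A holomorphic vector bundle can be described in purely smooth terms, as a bundle with a flat $\dbar$-connection. This is the theorem of Koszul and Malgrange, \cite{KM}. Block, \cite{Bl}, found a description of the same kind for the whole derived category $\Dcoh(X)$ of a compact complex manifold. Bundles are replaced by graded bundles and connections by superconnections, and the resulting objects are called cohesive modules. The aim of this paper is a short and complete proof of his theorem.

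The main difficulty is to produce a cohesive module from a complex of sheaves, since a coherent sheaf need not have a global resolution by holomorphic bundles, \cite{Vo}. Block uses three tools. The first is Malgrange's theorem that smooth functions are flat over holomorphic functions, \cite{Ma}. The second is Illusie's global resolution of perfect complexes over a soft sheaf of rings, \cite{SGA6}. The third is a quasi-representability theorem, \cite[Theorem 3.2.7]{Bl}, which constructs a superconnection and a comparison map together, removing an obstruction in each form degree.

Bismut, Shen and Wei, \cite{BSW}, give a detailed proof along these lines, and Bondal and Rosly, \cite{BR}, give an independent one. Chuang, Holstein and Lazarev, \cite{CHL}, deduce the result, and an extension to noncompact manifolds, from a general comparison theorem for fine sheaves of dgas. As Zeng points out, \cite{Ze}, their route does not need Malgrange's theorem, but it still passes through quasi-representability. Yu, \cite{Yu}, treats formal neighborhoods, where flatness is not available, by descent.

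Our construction rests on two observations.
\begin{itemize}
\item The usual flat resolution of a complex, by extensions by zero of the structure sheaf, becomes a complex of \emph{projective} sheaves when it is tensored with the smooth functions. After a trivial enlargement, it is then the direct sum of a bounded complex of vector bundles and a contractible complex.
\item Let $h$ be a contraction of the second summand, let $D$ be the total differential on the Dolbeault complex of the resolution, and let $n=\dim X$. Then
\[
e=\bigl(1-(Dh+hD)^{n+1}\bigr)^{n+1}
\]
is an idempotent, and its image is the required cohesive module.
\end{itemize}
The superconnection is thus a restriction of $D$, and it is flat because $D$ is. No obstruction theory, perturbation lemma, descent or idempotent completion is needed.

Several of the ingredients are old. Lemma \ref{finite} is Illusie's, and Lemma \ref{local} is Block's, by the method of \cite{KM} and \cite[\S 2.2.2]{DK}. We include short proofs of both. Full faithfulness is obtained by the usual reduction to a local statement; compare \cite{BR}, \cite{BSW}, \cite{CHL}. The polynomial above is the classical one for lifting idempotents modulo a nilpotent ideal. It does the work of homotopy transfer, for which see \cite{Cr} and, for cohesive modules, Antweiler and Block, \cite[Lemma 2.2.4]{AB}. Related uses of an operator $Dh+hD$ to cut down a complex are Forman's construction of the Morse complex, \cite{Fo}, and the spectral truncations of \cite{BSW}. What we have not found elsewhere is the combination of the two observations above into a proof of Block's theorem.

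\section{The dg-category $\Pc_\As$ of the Dolbeault algebra}

\subsection{Cohesive modules}
We fix a compact complex manifold $X$ of dimension $n$. We write $\Oc_X$ for its structure sheaf, $\A_X^\bullet$ for the sheaf of smooth $(0,\bullet)$-forms, and $\A_X=\A_X^0$. The Dolbeault algebra is $\As=(\Gamma(X,\A_X^\bullet),\dbar)$. A \emph{vector bundle} means a locally free $\A_X$-module of finite rank.

\begin{defn}
Let $N$ be a $\Zb$-graded $\A_X$-module and put $M=N\otimes_{\A_X}\A_X^\bullet$. A \emph{flat $\Zb$-connection} on $N$ is a $\cx$-linear sheaf map $D:M\to M$ of total degree one such that
\[
D(m\eta)=(Dm)\eta+(-1)^{|m|}m\,\dbar\eta,\qquad D^2=0,
\]
for local sections $m$ of $M$ and $\eta$ of $\A_X^\bullet$. We then call $(M,D)$ a \emph{quasi-cohesive module}. It is \emph{cohesive} if $N$ is a graded vector bundle of finite total rank.

The dg-category $\Pc_\As$ has the cohesive modules as objects, and
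\[
\Pc_\As(\Ec,\Fc)=\Gamma\bigl(X,\sHom_{\A_X^\bullet}(\Ec,\Fc)\bigr)
\]
is the complex of right $\A_X^\bullet$-linear maps, with differential $\phi\mapsto D\phi-(-1)^{|\phi|}\phi D$. Its homotopy category $\Ho\Pc_\As$ has the morphism spaces $H^0\Pc_\As(\Ec,\Fc)$.
\end{defn}

In \cite{Bl} the category $\Pc_\As$ is defined using finitely generated projective $C^\infty(X)$-modules. Taking global sections identifies the two definitions, by the Serre--Swan theorem and because the Leibniz rule makes a $\Zb$-connection a local operator.

For a quasi-cohesive module put $M_+=N\otimes_{\A_X}\A_X^{\ge1}$. The operator $D$ preserves $M_+$ and induces an $\A_X$-linear differential $d$ on $N=M/M_+$. The basic example comes from a complex $P$ of $\Oc_X$-modules:
\begin{equation}\label{dolb}
M=P\otimes_{\Oc_X}\A_X^\bullet,\qquad D(x\otimes\eta)=d_Px\otimes\eta+(-1)^{|x|}x\otimes\dbar\eta .
\end{equation}
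In this case $(N,d)$ is the complex $P\otimes_{\Oc_X}\A_X$.

\subsection{Background on sheaves}
Let $\Dcoh(X)$ be the full subcategory of the derived category of $\Oc_X$-modules whose objects have bounded coherent cohomology. For an open set $j:U\hookrightarrow X$, write $j_!\Oc_U$ and $j_!\A_U$ for the extensions by zero. Besides elementary homological algebra, we use the following standard facts.

\begin{enumerate}
\item[(F1)] The map $\Oc_X\to\A_X^\bullet$ is a quasi-isomorphism (the Dolbeault lemma). Hence so is $P\to P\otimes_{\Oc_X}\A_X^\bullet$, for every bounded above complex $P$ of $\Oc_X$-modules with free stalks.
\item[(F2)] An $\A_X$-module is fine, and so has no higher cohomology on any open subset of $X$.
\item[(F3)] An object of $\Dcoh(X)$ is locally isomorphic, in the derived category, to a bounded complex of free $\Oc_X$-modules of finite rank. This follows from Oka's coherence theorem and the syzygy theorem; see \cite[Expos\'e I, \S5]{SGA6}.
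\item[(F4)] Every $\Oc_X$-module is a quotient of a direct sum of sheaves $j_!\Oc_U$. Hence every bounded above complex receives a quasi-isomorphism from a bounded above complex of such sums, \cite[I.4.6, II.1.2]{Ha}.
\end{enumerate}

By (F2), the functor $\Gc\mapsto\Hom_{\A_X}(j_!\A_U,\Gc)=\Gc(U)$ is exact on $\A_X$-modules. Therefore
\begin{equation}\label{proj}
j_!\Oc_U\otimes_{\Oc_X}\A_X=j_!\A_U\quad\text{is a projective $\A_X$-module.}
\end{equation}
In particular $\A_X$ is projective, and so is every vector bundle, being a summand of some $\A_X^r$. Recall that a morphism in the derived category out of a bounded above complex of projectives is represented by a chain map, and that such a complex is contractible if it is acyclic.

\section{Quasi-cohesive modules}

\subsection{Splitting off a cohesive module}
The next statement takes the place of the quasi-representability theorem.

\begin{prop}\label{split}
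Let $(M,D)$ be a quasi-cohesive module with $M=N\otimes_{\A_X}\A_X^\bullet$. Suppose that $h:N\to N$ is $\A_X$-linear of degree $-1$, that $\pi=dh+hd$ is idempotent, and that $E=\ker\pi$ is a graded vector bundle of finite total rank. Then $E$ has a flat $\Zb$-connection $\Eb$ such that $(E\otimes_{\A_X}\A_X^\bullet,\Eb)$ is homotopy equivalent to $(M,D)$ as a dg-module over $\A_X^\bullet$.
\end{prop}

\begin{proof}
Extend $h$ and $\pi$ to right $\A_X^\bullet$-linear maps of $M$. In the algebra of $\A_X^\bullet$-linear endomorphisms of $M$ of degree zero, those with image in $M_+$ form a two-sided ideal $J$. They raise the form degree, so $J^{n+1}=0$.

Put $T=Dh+hD$. This map is $\A_X^\bullet$-linear, since the two Leibniz terms cancel. It commutes with $D$, and $T\equiv\pi$ modulo $J$. Thus $T(1-T)\in J$, and so $T^{n+1}(1-T)^{n+1}=0$. Define
\[
e=(1-T^{n+1})^{n+1}.
\]
As polynomials in $T$, the element $e$ is divisible by $(1-T)^{n+1}$, and $1-e$ is divisible by $T^{n+1}$. Hence $e(1-e)=0$, and $eM$ is a direct summand of the dg-module $M$. Writing $1-e=Tq(T)$ with $q$ a polynomial, we have
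\[
1-e=D\,hq(T)+hq(T)\,D .
\]
So the inclusion $eM\to M$ is a homotopy equivalence.

It remains to identify the graded module $eM$. Put $p=1-\pi$, so that $e\equiv p$ modulo $J$. The map
\[
u=ep+(1-e)(1-p)
\]
is congruent to $1$ modulo $J$, hence invertible, and $up=eu$. It therefore carries $pM=E\otimes_{\A_X}\A_X^\bullet$ isomorphically onto $eM$. Take $\Eb=u^{-1}Du$ on $pM$.
\end{proof}

\subsection{Perfect complexes of $\A_X$-modules}
The bundle $E$ will be supplied by the following lemma of Illusie, \cite[Expos\'e II, 2.3.2]{SGA6}.

\begin{lem}\label{finite}
Let $N$ be a bounded above complex of $\A_X$-modules. Suppose that $N$ is locally isomorphic, in the derived category, to a complex of vector bundles in degrees $[a,b]$. Then the same is true globally.
\end{lem}

\begin{proof}
We induct on $b-a$. If $a=b$, then $N\cong H^a(N)[-a]$ and $H^a(N)$ is a vector bundle.

Let $a<b$. The sheaf $H^b(N)$ is locally finitely generated. Cutting off local generators and using compactness, we get a surjection $\A_X^r\to H^b(N)$. By projectivity it lifts to a chain map $\phi:\A_X^r[-b]\to N$. Locally we may replace $N$ by a complex $L$ of vector bundles in degrees $[a,b]$, and $\phi$ by a chain map to $L$. Then $\Cone(\phi)$ becomes
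\[
\cdots\to L^{b-2}\to L^{b-1}\oplus\A_X^r\to L^b\to0 .
\]
The map to $L^b$ is onto, so its kernel is a vector bundle. Truncating there shows that $\Cone(\phi)$ satisfies the hypothesis with the interval $[a,b-1]$. By induction it is isomorphic to a global complex $E'$ of vector bundles in these degrees. The connecting morphism $E'[-1]\to\A_X^r[-b]$ is represented by a chain map, because $E'$ has projective terms. Its cone is a complex of vector bundles in degrees $[a,b]$ isomorphic to $N$.
\end{proof}

\section{Complex manifolds}

\subsection{The equivalence with $\Dcoh(X)$}
A flat $\Zb$-connection is $\Oc_X$-linear, so a cohesive module $\Ec$ has an underlying bounded complex of $\Oc_X$-modules $\alpha(\Ec)$. This defines a functor from $\Ho\Pc_\As$ to the derived category of $\Oc_X$-modules, which preserves shifts and cones.

\begin{thm}[Block, {\cite[Theorem 4.1.3]{Bl}}]\label{main}
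For every compact complex manifold $X$, the functor $\alpha$ is an equivalence of triangulated categories
\[
\Ho\Pc_\As\longrightarrow\Dcoh(X).
\]
\end{thm}

We show that $\alpha$ takes values in $\Dcoh(X)$ in Lemma \ref{local}, that it is fully faithful in Lemma \ref{ff}, and that it is essentially surjective in Lemma \ref{surj}.

\subsection{The local structure of a cohesive module}
We need to solve one equation in one complex variable, with parameters. Write $\partial_{\bar j}=\partial/\partial\bar z_j$ on $\cx^n$.

\begin{lem}\label{cauchy}
Let $B$ be a finite dimensional unital $\cx$-algebra. Let $\beta$ be a smooth $B$-valued function near $0\in\cx^n$, holomorphic in $z_1,\dots,z_{k-1}$. Then near $0$ there is a smooth function $g$ with values in $B^\times$, holomorphic in $z_1,\dots,z_{k-1}$, such that $\partial_{\bar k}g=\beta g$.
\end{lem}

\begin{proof}
Choose a submultiplicative norm on $B$. We work with supremum norms on a closed polydisc about $0$ whose radius $\epsilon$ is so small that $4\epsilon\|\beta\|\le1/3$. Put $\tilde\beta=\chi(z_k)\beta$, where $0\le\chi\le1$ is smooth, has compact support in $|z_k|<\epsilon$, and equals $1$ near $0$.

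For a smooth function $f$ which vanishes when $z_k\notin\operatorname{supp}\chi$, let $Sf$ be its convolution with $1/(\pi z_k)$ in the variable $z_k$. The operator $S$ commutes with partial derivatives, $\partial_{\bar k}Sf=f$ by the Cauchy--Pompeiu formula, and
\[
\|Sf\|\le\|f\|\int_{|\zeta|\le2\epsilon}\frac{dA(\zeta)}{\pi|\zeta|}=4\epsilon\|f\| .
\]
Define $g_0=1$ and $g_{m+1}=S(\tilde\beta g_m)$. Then $\|g_m\|\le3^{-m}$ for $m\ge1$. By the product rule, a derivative of $g_m$ of order $s$ is a sum of $m^s$ terms $S(\beta_1S(\beta_2\cdots S(\beta_m)\cdots))$. Here each $\beta_i$ is a derivative of $\tilde\beta$ of order at most $s$, and all but at most $s$ of them equal $\tilde\beta$. For fixed $s$ the sum is therefore $O(m^s3^{-m})$.

So $g=\sum_m g_m$ converges with all its derivatives. It is invertible because $\|g-1\|\le1/2$, and it is holomorphic in $z_1,\dots,z_{k-1}$ because each $g_m$ is. Finally $g=1+S(\tilde\beta g)$, so $\partial_{\bar k}g=\beta g$ near $0$.
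\end{proof}

\begin{lem}\label{local}
A cohesive module $\Ec$ is locally isomorphic, as a dg-module, to $L\otimes_{\Oc_X}\A_X^\bullet$ for a bounded complex $L$ of free $\Oc_X$-modules of finite rank. In particular $\alpha(\Ec)$ lies in $\Dcoh(X)$.
\end{lem}

\begin{proof}
Choose coordinates centered at a given point, and trivialize the underlying graded bundle, with fiber $V$. Consider the graded tensor products
\[
R_k=\End(V)\otimes\Lambda(d\bar z_{k+1},\dots,d\bar z_n),\qquad 0\le k\le n .
\]
The $\Zb$-connection is $\dbar+\omega$, where $\omega$ is a smooth function with values in the degree one part of $R_0$. Flatness reads
\begin{equation}\label{MC}
\sum_j d\bar z_j\,\partial_{\bar j}\omega+\omega^2=0 .
\end{equation}
If $\omega$ takes values in $R_k$, then it is automatically holomorphic in $z_1,\dots,z_k$. Indeed, for $j\le k$ the only term of \eqref{MC} containing $d\bar z_j$ is $d\bar z_j\,\partial_{\bar j}\omega$.

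Suppose that $\omega$ takes values in $R_{k-1}$. Write $\omega=-d\bar z_k\,\beta+\gamma$, where $\beta$ and $\gamma$ take values in $R_k$. Then $\beta$ has degree zero and is holomorphic in $z_1,\dots,z_{k-1}$. Apply Lemma \ref{cauchy}, with $B$ the degree zero part of $R_k$. For the resulting $g$,
\[
g^{-1}(\dbar+\omega)g=\dbar+g^{-1}\Bigl(\sum_{j>k}d\bar z_j\,\partial_{\bar j}g+\gamma g\Bigr),
\]
so the new $\omega$ takes values in $R_k$. After $n$ steps, $\omega$ is a holomorphic function with values in $\End(V)$, and $\omega^2=0$. We take $L=(V\otimes\Oc_X,\omega)$. By (F1) the cohomology sheaves of $\alpha(\Ec)$ are locally those of $L$, and so they are coherent.
\end{proof}

\subsection{Morphisms}

\begin{lem}\label{ff}
The functor $\alpha$ is fully faithful.
\end{lem}

\begin{proof}
Let $\Ec$ and $\Fc$ be cohesive, and let $\Fc\to I$ be a quasi-isomorphism to a bounded below complex of injective $\Oc_X$-modules. Composition with it gives a map of complexes of sheaves
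\[
\rho:\sHom_{\A_X^\bullet}(\Ec,\Fc)\longrightarrow\sHom_{\Oc_X}(\Ec,I).
\]
We claim that $\rho$ is a quasi-isomorphism. This is a local question, so by Lemma \ref{local} we may assume that $\Ec=L\otimes_{\Oc_X}\A_X^\bullet$. Restriction along the quasi-isomorphism $L\to\Ec$ identifies the source of $\rho$ with $\sHom_{\Oc_X}(L,\Fc)$. It maps the target quasi-isomorphically to $\sHom_{\Oc_X}(L,I)$, because $I$ is a bounded below complex of injectives. The resulting map $\sHom_{\Oc_X}(L,\Fc)\to\sHom_{\Oc_X}(L,I)$ is a quasi-isomorphism, since $L$ is bounded and free of finite rank. This proves the claim.

Both complexes are bounded below. The terms of the source are $\A_X$-modules and the terms of the target are flasque, so none of them has higher cohomology. Hence $\rho$ remains a quasi-isomorphism on global sections. On $H^0$ it is the map
\[
H^0\Pc_\As(\Ec,\Fc)\longrightarrow\Hom_{\Dcoh(X)}(\alpha(\Ec),\alpha(\Fc))
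\]
induced by $\alpha$.
\end{proof}

\subsection{The cohesive module of a complex}

\begin{lem}\label{surj}
Every object $\Gc$ of $\Dcoh(X)$ is isomorphic to $\alpha(\Ec)$ for some cohesive module $\Ec$.
\end{lem}

\begin{proof}
By (F4), represent $\Gc$ by a bounded above complex $P$ of direct sums of sheaves $j_!\Oc_U$. The stalks of these sheaves are free, so $N=P\otimes_{\Oc_X}\A_X$ computes the derived tensor product of $\Gc$ with $\A_X$. By (F3) and compactness, $N$ satisfies the hypothesis of Lemma \ref{finite} for some $[a,b]$. By \eqref{proj} its terms are projective. So there is a chain map
\[
f:N\longrightarrow E
\]
which is a quasi-isomorphism to a bounded complex of vector bundles.

We can arrange that $f$ is surjective. Choose finitely many homogeneous global sections which generate $E$. For each such section $s$, add to $P$ the acyclic complex $\Oc_X\xrightarrow{1}\Oc_X$ in degrees $|s|$ and $|s|+1$. Extend $f$ by sending the two new generators to $s$ and $ds$. All the properties of $P$, $N$ and $f$ stated above are preserved.

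Let $C=\ker f$. Since $E$ has projective terms, there is a retraction $\sigma:N\to C$ of graded $\A_X$-modules. Thus $C$ is an acyclic, bounded above complex of projectives, and it has a contraction $\kappa$. Put $h=\kappa\sigma$, regarded as an endomorphism of $N$. The map $\pi=dh+hd$ takes values in $C$, and on $C$ it equals $d\kappa+\kappa d=1$. So $\pi$ is an idempotent with image $C$, and $f$ identifies $\ker\pi$ with $E$.

Proposition \ref{split} now applies to the quasi-cohesive module $M=P\otimes_{\Oc_X}\A_X^\bullet$ of \eqref{dolb}. It gives a cohesive module $\Ec$ homotopy equivalent to $M$. By (F1), we have $\Gc\cong P\cong M\cong\alpha(\Ec)$ in the derived category.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
The hypothesis of Proposition \ref{split} is stronger than that of \cite[Theorem 3.2.7]{Bl}: it asks for a splitting of $(N,d)$, where a quasi-isomorphism from a bounded complex of bundles suffices there. This is why its proof is short. The stronger hypothesis can always be met here, because the resolution $P$ is ours to choose and \eqref{proj} makes $N$ a complex of projectives.
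\end{rem}

\end{document}
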